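\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Ga}{\boldsymbol{\Gamma}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Zero}{\operatorname{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
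\newtheorem*{notations}{Notations and conventions}

\begin{document}

\title[The Value Group of the Transseries]{Discrete Sets and Dimension in the Value Group of the Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We equip the value group of the differential field $\T$ of transseries with all the structure that $\T$ induces on it. A definable subset of a cartesian power of this group is shown to be discrete iff its coordinates are values of solutions of one nontrivial algebraic differential equation, iff its coordinate projections become finite after iterating a simple operation of the asymptotic couple. The number of iterations is bounded sharply in terms of the order of the equation. More generally, topological dimension in the value group is governed by differential-algebraic dimension in $\T$. We also settle a question left open by Aschenbrenner, van den Dries, and van der Hoeven: the value group is not stably embedded, although its bounded definable sets need no parameters from outside.
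\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Transseries are formal series built from an indeterminate $x>\R$ by means of exponentials, logarithms, and infinite sums. They form a real closed differential field $\T$ with constant field $\R$; see \cite{DMM} or \cite[Appendix~A]{ADH}. The convex hull of~$\R$ is a definable valuation ring of $\T$, so the valuation $v\colon \T^\times\to\Gamma_\T$ lives in $\T^{\eq}$. The value group carries the map $\psi$ given by $\psi(vf)=v(f'/f)$ for $vf\ne 0$, and a scalar multiplication by real numbers. The resulting two-sorted structure $\Ga_\T$ was introduced in \cite{AvdD}.

Aschenbrenner, van den Dries, and van der Hoeven \cite[Theorem~0.1]{ADHrev} proved that for a set $X\subseteq\Gamma_\T$ \emph{definable in $\Ga_\T$} three conditions are equivalent: $X$ lies in a finite-dimensional subspace, $X$ is discrete, $X$ has empty interior. They observed that this fails for sets definable in $\T^{\eq}$, since the values of the solutions $\exp(b\ex^{cx})$ of a certain third-order equation form a discrete set of infinite-dimensional span. They left open whether $\Gamma_\T$ is stably embedded in $\T^{\eq}$.

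Here we extend their theorem to all sets definable in $\T^{\eq}$, in any number of variables and of any dimension, and we answer the question on stable embeddedness. We first fix some terminology.

\begin{notations}
We let $m$, $n$, $r$ range over $\N=\{0,1,2,\dots\}$. Throughout, $K$ is a differential field elementarily equivalent to $\T$, with constant field $C$, valuation ring $\mathcal O$, value group $\Gamma$, and two-sorted structure $\Ga_K$. We put $f^\dagger:=f'/f$ and $\Psi:=\psi(\Gamma\setminus\{0\})$. Unless stated otherwise, \emph{definable} means definable with parameters in $K^{\eq}$. We give $K$ and $\Gamma$ their order topologies, and $\pi_i$ is the projection to the $i$th coordinate. For a differential polynomial $P\in K\{Y_1,\dots,Y_n\}$, its zero set in $K^n$ is $\Zero(P)$. For $S\subseteq K^n$ we set
$$v(S)\ :=\ \big\{(vy_1,\dots,vy_n):\ y\in S\cap (K^\times)^n\big\}.$$
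The prefix ``d-'' stands for ``differential'' or ``differentially''.
\end{notations}

\noindent
For $X\subseteq\Gamma$ we define
$$X^{[0]}:=X,\qquad X^{[r+1]}:=\big\{\psi(\alpha-\beta):\ \alpha,\beta\in X^{[r]},\ \alpha\ne\beta\big\}.$$
If $X$ lies in a finite-dimensional $C$-linear subspace of $\Gamma$, then $X^{[1]}$ is finite, since elements with distinct $\psi$-values are linearly independent. Iterating this consequence of finite dimension gives the condition that survives in the full induced structure:

\begin{theorem}\label{thm:main}
Let $X\subseteq\Gamma^n$ be definable, $n\ge 1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X\subseteq v(\Zero(P))^n$ for some nonzero $P\in K\{Y\}$ in one indeterminate;
\item[(ii)] $X$ is discrete;
\item[(iii)] each $\pi_i(X)$ has empty interior in $\Gamma$;
\item[(iv)] for some $r$, each $\pi_i(X)^{[r]}$ is finite.
\end{enumerate}
Moreover, if $P\ne 0$ has order at most $r+1$, then $v(\Zero(P))^{[r]}$ is finite. For each $r\ge 1$ there is a $P$ of order $r+1$ such that $v(\Zero(P))^{[r-1]}$ is infinite.
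\end{theorem}

\noindent
Combined with \cite{ADHrev}, this gives the theorem of that paper in any number of variables, together with a converse:

\begin{cor}\label{cor:findim}
A definable set $X\subseteq\Gamma^n$ lies in a finite-dimensional $C$-linear subspace of $\Gamma^n$ iff it is discrete and definable in $\Ga_K$.
\end{cor}

\noindent
The equivalence of (i) and (iii) is the lowest case of a more general fact. For nonempty definable $X\subseteq\Gamma^n$, let $\dim X$ be the largest $d$ such that some coordinate projection of $X$ to $\Gamma^d$ has nonempty interior. For definable $S\subseteq K^n$, let $\dim S$ be its d-algebraic dimension in the sense of \cite{ADHdim}: the largest d-transcendence degree over $K$ of a point of $S$ in an elementary extension. The empty set has dimension~$-\infty$.

\begin{theorem}\label{thm:dim}
For every definable $X\subseteq \Gamma^n$ we have
$$\dim X\ =\ \min\big\{\dim S:\ S\subseteq K^n \text{ is definable and } X\subseteq v(S)\big\}.$$
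In particular, $X$ has empty interior in $\Gamma^n$ iff $X\subseteq v(\Zero(P))$ for some nonzero $P\in K\{Y_1,\dots,Y_n\}$. Definable maps between subsets of powers of $\Gamma$ do not increase dimension.
\end{theorem}

\noindent
Recall that $\Gamma$ is \emph{stably embedded} in $K^{\eq}$ if every definable subset of every $\Gamma^n$ is definable over $\Gamma$, that is, with parameters from $\Gamma$.

\begin{theorem}\label{thm:se}
Every definable subset of $\Gamma$, and every bounded definable subset of~$\Gamma^n$, is definable over $\Gamma$. On the other hand, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is stably embedded in $K^{\eq}$;
\item[(ii)] every definable subset of $\Gamma^2$ is definable over $\Gamma$;
\item[(iii)] $K$ is d-algebraic over $\Q$.
\end{enumerate}
In particular, $\Gamma_\T$ is not stably embedded in $\T^{\eq}$.
\end{theorem}

\subsection*{How does this relate to earlier work?}
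For definable subsets of $K^n$, discreteness was shown in \cite{ADHdim} to be equivalent to dimension $0$ and to co-analyzability relative to $C$. The cardinality argument used there passes to the completion of a countable model. This does not enlarge the value group, so we use the two-cardinal criterion from \cite{HHM} instead. Dimension theories for two related structures are developed in \cite{GKP} (the asymptotic couple of the logarithmic transseries) and in \cite{PC} (tame pairs of transseries fields). Our Proposition~\ref{prop:interior} plays the role that \cite[Lemma~4.5]{ADHrev} plays for $\Ga_K$. As in weakly o-minimal structures \cite{MMS}, dimension has to be handled without an exchange property.

The bound in Theorem~\ref{thm:main} comes from auxiliary derivations on fields of transseries. Those that vanish on $\R$ are infinitesimal versions of automorphisms in the exponential torus of \cite{ADHaut}. That the order of an equation limits the supports of its solutions is a known theme: see \cite{CF} for generalized power series, and \cite[Chapter~8]{vdH} for the structure of grid-based solutions.

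Section~\ref{sec:prelim} lists the results from the literature that we rely on. Sections~\ref{sec:thin} and~\ref{sec:dim} prove Theorem~\ref{thm:dim}, Section~\ref{sec:order} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:se} proves Theorem~\ref{thm:se}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Closed $H$-fields}
The differential fields elementarily equivalent to $\T$ are the Liouville closed $\omega$-free newtonian $H$-fields with small derivation \cite[16.6.3]{ADH}; we call them \emph{closed $H$-fields}. Thus $K$ is real closed, $(K^\times)^\dagger=K$, and $f\prec 1$ implies $f'\prec 1$. The set $\Psi$ is downward closed, has no largest element, and contains~$0$. If $\alpha,\beta\ne 0$ and $\psi(\alpha)>\psi(\beta)$, then $|\alpha|<|\beta|$. For $f\in K^\times$ we have $f\asymp 1$ iff $v(f^\dagger)>\Psi$.

In $\T$ we have the iterated logarithms $\ell_0=x$, $\ell_{n+1}=\log\ell_n$, and we set
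$$\lambda_n:=\sum_{j\le n}\frac{1}{\ell_0\cdots\ell_j},\qquad \omega_n:=\sum_{j\le n}\frac{1}{(\ell_0\cdots\ell_j)^2}.$$
The sequence $(\ell_n)$ is coinitial in $\T^{>\R}$, and neither $(\lambda_n)$ nor $(\omega_n)$ has a pseudolimit in $\T$. We shall use the following facts.

\begin{enumerate}
\item[(F1)] The theory of $K$ is model complete in the language of ordered valued differential rings. There are $0$-definable sets $\Lambda,\Omega\subseteq K$ such that adding predicates for $a\in\Lambda b$ and $a\in\Omega b$ gives quantifier elimination. These sets are downward closed and clopen. In $\T$ they are the downward closures of $(\lambda_n)$ and $(\omega_n)$, respectively. See \cite[16.0.1, 16.2.5]{ADH} and \cite[Section~3]{ADHdim}.
\item[(F2)] $K$ has no proper d-algebraic $H$-field extension with constant field $C$; see \cite[16.0.3]{ADH}.
\item[(F3)] Every differential subfield $E$ of $K$ is contained in some $M\preceq K$ that is d-algebraic over $E$. If $E$ is an $H$-subfield with real closed constant field, then we can take $C_M=C_E$. (Use a Newton-Liouville closure, \cite[Sections~14.5 and~16.4]{ADH}.)
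\item[(F4)] If $P\in K\{Y\}$ takes values of opposite signs at $f,g\in K$, then $P$ has a zero between $f$ and $g$; see \cite{ADHivp}.
\item[(F5)] Definable subsets of $C^m$ are semialgebraic. Each definable subset of $K$ contains or is disjoint from some interval $(a,+\infty)$. The zero set of a nonzero $P\in K\{Y\}$ is discrete. See \cite[16.0.2, 16.6.4, 16.6.11]{ADH}.
\end{enumerate}

\noindent
Call an element $\ell$ of an elementary extension of $K$ \emph{slow over $K$} if $\ell>0$, $\ell\succ 1$, and $\ell<a$ for all $a\in K$ with $a>C$.

\begin{enumerate}
\item[(F6)] If $\ell$ is slow over $K$, then $K\langle\ell\rangle$ is an $H$-field with constant field $C$. All elements that are slow over $K$ have the same type over $K$.
\end{enumerate}

\noindent
Indeed, by \cite[Section~13.6, in particular 13.6.7]{ADH}, $K\langle\ell\rangle$ is a grounded $H$-field with constant field $C$ whose isomorphism type over $K$ does not depend on~$\ell$. A grounded $H$-field has only one expansion by the predicates in (F1) \cite[Section~16.3]{ADH}, so quantifier elimination gives the second statement.

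\subsection*{Working in a big model}
Fix a closed $H$-field $\U$ that is $\kappa$-saturated for a large~$\kappa$. \emph{Small} means of size less than $\kappa$. A \emph{model} is a small elementary substructure of~$\U$, and we take $K$ to be one. From here through Section~\ref{sec:order}, definable sets, zero sets, and $C$, $\Gamma$, $\Psi$, $\Lambda$, $\Omega$ refer to $\U$ unless we say otherwise, and $X(M)$ is the trace of $X$ on a model $M$. This is harmless: the existence of a differential polynomial of given order and degree with a given first-order property passes between $K$ and $\U$.

For $A\subseteq\U$, let $\cl(A)$ be the field of elements of $\U$ that are d-algebraic over~$\Q\langle A\rangle$, and let $\Gamma[A]$ be its value group. Then $C\subseteq\cl(A)=\cl(\cl(A))$, and $\cl(A)\preceq\U$ by~(F3).

\begin{lemma}\label{lem:cut}
Let $E=\cl(E)$, and let $f,g\in\U\setminus E$ realize the same cut in $E$. Then there is an isomorphism $E\langle f\rangle\to E\langle g\rangle$ of ordered valued differential fields over $E$ sending $f$ to $g$.
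\end{lemma}
\begin{proof}
A nonzero $P\in E\{Y\}$ has all its zeros in $E$, hence none in the closed interval with endpoints $f$, $g$. By (F4), $P(f)$ and $P(g)$ are nonzero and have the same sign. This gives an isomorphism of ordered differential fields. It respects the valuation rings, since these are the convex hulls of $C\subseteq E$.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $\ell$ be slow over the model $M$, and let $\Sigma\in\{\Lambda,\Omega\}$. Then there are $p,q\in\Q\langle\ell\rangle$ with $p\in\Sigma$, $q\notin\Sigma$, and $[p,q]\cap M=\emptyset$.
\end{lemma}
\begin{proof}
For $y>C$ put $z:=-y^{\dagger\dagger}$. Set $p(y):=z$ and $q(y):=p(y)+y^\dagger$ if $\Sigma=\Lambda$. Set $p(y):=-2z'-z^2$ and $q(y):=p(y)+(y^\dagger)^2$ if $\Sigma=\Omega$.

In $\T$, $p(\ell_n)$ equals $\lambda_n$, respectively $\omega_n$, so $p(\ell_n)\in\Sigma$ and $q(\ell_n)\notin\Sigma$. The intervals $[p(\ell_n),q(\ell_n)]$ are nested. They have empty intersection in $\T$, since a common point would be a pseudolimit of $(\lambda_n)$, respectively $(\omega_n)$. Hence the following sentence holds in $\T$, and so in $M$: for every $a$ there are arbitrarily small $y>C$ with $p(y)\in\Sigma$, $q(y)\notin\Sigma$, and $a\notin[p(y),q(y)]$. Given $a\in M$, saturation yields such a $y$ that is slow over $M$. By (F6) we can take $y=\ell$.
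\end{proof}

\begin{lemma}\label{lem:locomin}
A definable set $X\subseteq\Gamma$ with empty interior is closed and discrete.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$, and take a model $M$ over which $X$ and $\gamma$ are defined. The elements $\epsilon$ with $0<\epsilon<\Gamma_M^{>}$ form a nonempty open set. Each is $-v\ell$ for some $\ell$ slow over $M$, so by (F6) they all have the same type over $M$. As $X$ has empty interior, $\gamma\pm\epsilon\notin X$ for all such $\epsilon$. Thus some neighborhood of $\gamma$ meets $X$ at most in $\gamma$.
\end{proof}

\subsection*{Co-analyzability}
A definable set $X$ is \emph{co-analyzable in $0$ steps} if it is finite. It is \emph{co-analyzable in $r+1$ steps} if some definable $R\subseteq C\times X$ projects onto $X$ and has all its sections $R(c)$ co-analyzable in $r$ steps. We need the following result of Herwig, Hrushovski, and Macpherson \cite[Section~2]{HHM} (see also \cite[Section~6]{ADHdim}), applied to the structure with sorts $\U$ and $\Gamma$.

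\begin{enumerate}
\item[(F7)] For $X$ definable over a finite set $A\subseteq\U$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is co-analyzable in some number of steps;
\item[(b)] $X(M)$ is countable for each model $M\supseteq A$ with countable $C_M$;
\item[(c)] $X(M)=X(N)$ whenever $A\subseteq M\preceq N\preceq\U$ and $C_M=C_N$.
\end{enumerate}
\end{enumerate}

\section{Thin Sets}\label{sec:thin}

\noindent
We begin with the easy half of Theorem~\ref{thm:dim}.

\begin{lemma}\label{lem:nobox}
If $P\in\U\{Y_1,\dots,Y_n\}$ is nonzero, then $v(\Zero(P))$ has empty interior in $\Gamma^n$.
\end{lemma}
\begin{proof}
Let $I_1,\dots,I_n$ be intervals in $\Gamma$, and let $P$ have order at most $r$. Take a model $M$ over which $P$ and these intervals are defined. For each $i$ we choose intervals $I_{i,0}=I_i,I_{i,1},\dots,I_{i,r}$ with endpoints in $\Gamma_M$, as follows. Given $I_{i,k}$ with $k<r$, take $\alpha_{i,k}\in\Gamma_M$ and $\epsilon\in\Gamma_M^{>}$ with $(\alpha_{i,k}-\epsilon,\alpha_{i,k}+\epsilon)\subseteq I_{i,k}$, and take $I_{i,k+1}\subseteq\Psi$ above $\psi(\epsilon)$. Then for each $\beta\in I_{i,k+1}$ there are infinitely many $\gamma$ with $\psi(\gamma-\alpha_{i,k})=\beta$, and they all lie in $I_{i,k}$.

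Next choose $\gamma_{i,k}\in I_{i,k}$ for $k=r,\dots,0$ in this order, such that $\psi(\gamma_{i,k}-\alpha_{i,k})=\gamma_{i,k+1}$ for $k<r$. Each choice is from an infinite definable set. So by saturation we can arrange that the $n(r+1)$ elements $\gamma_{i,k}$ are $\Q$-linearly independent over $\Gamma_M$.

Let $y\in(\U^\times)^n$ satisfy $vy_i=\gamma_{i,0}$ for all $i$. Take $a_{i,k}\in M$ with $va_{i,k}=\alpha_{i,k}$, and set $y_{i,0}:=y_i$ and $y_{i,k+1}:=(y_{i,k}/a_{i,k})^\dagger$. Then $vy_{i,k}=\gamma_{i,k}$, so the $y_{i,k}$ are algebraically independent over $M$. They lie in the field generated over $M$ by the $n(r+1)$ elements $y_i^{(k)}$ with $k\le r$. Hence the latter are algebraically independent over $M$ too, and $P(y)\ne 0$. Thus $I_1\times\cdots\times I_n\not\subseteq v(\Zero(P))$.
\end{proof}

\noindent
Call a definable set $X\subseteq\Gamma$ \emph{thin} if $X\subseteq v(\Zero(P))$ for some nonzero $P\in\U\{Y\}$. Finite unions of thin sets are thin. By Lemmas~\ref{lem:nobox} and~\ref{lem:locomin}, thin sets are closed and discrete.

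\begin{lemma}\label{lem:thin}
Let $X\subseteq\Gamma$ be definable over the finite set $A\subseteq\U$. Then $X$ is thin iff $X\subseteq\Gamma[A]$, iff $X$ satisfies the equivalent conditions of \textup{(F7)}.
\end{lemma}
\begin{proof}
Suppose $X$ is thin, $A\subseteq M\preceq N\preceq \U$, and $C_M=C_N$. We can take a witness~$P$ to thinness in $M\{Y\}$. By (F2) its zeros in $N$ lie in $M$, so $X(N)=X(M)$. Thus (c) of (F7) holds. If (c) holds, then taking $M=\cl(A)$ and $N=\U$ gives $X\subseteq\Gamma[A]$. Finally, $\Gamma[A]$ is the union of the countably many sets $v(\Zero(P))$ with $0\ne P\in\Q\langle A\rangle\{Y\}$. So $X\subseteq\Gamma[A]$ implies by saturation that $X$ is thin.
\end{proof}

\subsection*{Adjoining a slow element}
The next lemma is where cardinalities enter.

\begin{lemma}\label{lem:limit}
Let $(X_u)_{u>C}$ be a definable family of thin sets. Then
$$X\ :=\ \big\{\gamma\in\Gamma:\ \text{there is $w>C$ such that $\gamma\in X_u$ whenever $C<u<w$}\big\}$$
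is thin.
\end{lemma}
\begin{proof}
Let the family be defined over the finite set $A\subseteq\U$, and let $M\supseteq A$ be a model with countable $C_M$. Take $\ell$ slow over $M$. By (F6) and (F3) there is a model $N\supseteq M\langle\ell\rangle$ with $C_N=C_M$. For $\gamma\in X(M)$ we can take the witness $w$ in $M$, so $X(M)\subseteq X_\ell(N)$. Lemma~\ref{lem:thin} for $X_\ell$ shows that $X_\ell(N)$ is countable. Hence $X(M)$ is countable. As $M$ was arbitrary, $X$ is thin by Lemma~\ref{lem:thin}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $M$ be a model, $A\subseteq M$, $\gamma\in\Gamma_M\setminus\Gamma[A]$, and let $\ell$ be slow over~$M$. Then $\gamma\notin\Gamma[A\cup\{\ell\}]$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then we have $P\in\Q\langle A\rangle\{U,Y\}$ with $P(\ell,Y)\ne 0$ and $\gamma\in v(\Zero(P(\ell,Y)))$. For $u>C$ set $X_u:=v(\Zero(P(u,Y)))$ if $P(u,Y)\ne 0$, and $X_u:=\emptyset$ otherwise. By (F6) we have $\gamma\in X_u$ for all $u$ that are slow over $M$. So $\gamma$ lies in the set $X$ of Lemma~\ref{lem:limit}. This set is thin and is definable over a finite subset of $A$. Hence $\gamma\in\Gamma[A]$ by Lemma~\ref{lem:thin}, a contradiction.
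\end{proof}

\begin{prop}\label{prop:interior}
Let $A\subseteq\U$ be small, let $X\subseteq\Gamma$ be definable over $A$, and let $\gamma\in X\setminus\Gamma[A]$. Then $\gamma$ is an interior point of $X$.
\end{prop}
\begin{proof}
Take $f>0$ with $vf=\gamma$, a model $M\supseteq A\cup\{f\}$, and $\ell$ slow over $M$. Set $E:=\cl(A\cup\{\ell\})$. Then $\gamma\notin\Gamma_E$ by Lemma~\ref{lem:indep}. Now $\Gamma_E$ is a union of a small number of thin sets, each of which is closed. Saturation therefore gives an interval $J\ni\gamma$ that is disjoint from $\Gamma_E$.

Let $g>0$ and $vg\in J$. Then $f,g\notin E$ realize the same cut in $E$, so Lemma~\ref{lem:cut} gives an isomorphism $\sigma\colon E\langle f\rangle\to E\langle g\rangle$. Let $\Sigma\in\{\Lambda,\Omega\}$, and take $p,q\in E$ as in Lemma~\ref{lem:bracket}. Any $h\in\Q\langle A,f\rangle$ lies in $M$, so $h<p$ or $h>q$. In the first case $\sigma(h)<p$, and both $h$ and $\sigma(h)$ lie in $\Sigma$. In the second case $\sigma(h)>q$, and neither does. By (F1), $f$ and $g$ have the same type over $A$, so $vg\in X$. Thus $J\subseteq X$.
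\end{proof}

\noindent
Together with Lemmas~\ref{lem:nobox} and~\ref{lem:thin} this yields:

\begin{cor}\label{cor:thin}
A definable subset of $\Gamma$ is thin iff it has empty interior.
\end{cor}

\section{Dimension}\label{sec:dim}

\noindent
Let $A\subseteq\U\cup\Gamma$ be small. A \emph{lift} of $A$ is a small set $\widetilde A\subseteq\U$ that contains $A\cap\U$ and, for each $\alpha\in A\cap\Gamma$, an element of value $\alpha$. We say that $\beta\in\Gamma$ \emph{depends on} $A$ if $\beta\in\Gamma[\widetilde A]$ for every lift $\widetilde A$ of $A$.

Dependence is transitive: if $\alpha$ depends on $A$ and $\beta$ depends on $A\cup\{\alpha\}$, then $\beta$ depends on $A$. This is because any lift $\widetilde A$ of $A$ extends to a lift of $A\cup\{\alpha\}$ inside $\cl(\widetilde A)$. We call $\gamma\in\Gamma^n$ \emph{independent over} $A$ if no $\gamma_i$ depends on $A\cup\{\gamma_j:j\ne i\}$.

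\begin{lemma}\label{lem:box}
If $X\subseteq\Gamma^n$ is definable over $A$ and $\gamma\in X$ is independent over $A$, then $\gamma$ is an interior point of $X$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $A$ simultaneously. The case $n=0$ is trivial, so let $n\ge 1$. For each $i$ take a lift $A_i$ of $A\cup\{\gamma_j:j\ne i\}$ with $\gamma_i\notin\Gamma[A_i]$. Take a model $M$ containing all $A_i$ with $\gamma\in\Gamma_M^n$. Let $\ell$ be slow over $M$, and set $\epsilon:=-v\ell$ and $J:=(\gamma_n-\epsilon,\gamma_n+\epsilon)$.

The section of $X$ above $\gamma^-:=(\gamma_1,\dots,\gamma_{n-1})$ is definable over $A_n$. By Proposition~\ref{prop:interior} it has $\gamma_n$ as an interior point, so it contains $J$, as $0<\epsilon<\Gamma_M^{>}$. Hence $\gamma^-$ lies in the set
$$X^-\ :=\ \big\{\beta\in\Gamma^{n-1}:\ \{\beta\}\times J\subseteq X\big\},$$
which is definable over $B:=A\cup\{\gamma_n,\ell\}$. For $i<n$ we have $\gamma_i\notin\Gamma[A_i\cup\{\ell\}]$ by Lemma~\ref{lem:indep}, so $\gamma^-$ is independent over $B$. Inductively, $\gamma^-$ is an interior point of~$X^-$, and $X^-\times J\subseteq X$.
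\end{proof}

\noindent
For a model $M$ and $\gamma\in\Gamma^n$, let $\rk(\gamma|M)$ be the least d-transcendence degree of $M\langle f\rangle$ over $M$, for $f\in(\U^\times)^n$ with $vf=\gamma$.

\begin{prop}\label{prop:rank}
Let $X\subseteq\Gamma^n$ be nonempty and definable over the model $M$. Then
$$\dim X\ =\ \max\big\{\!\rk(\gamma|M):\ \gamma\in X\big\}.$$
If $S\subseteq\U^n$ is definable and $X\subseteq v(S)$, then $\dim X\le\dim S$. Equality holds for some such $S$ that is definable over $M$.
\end{prop}
\begin{proof}
Let $d:=\dim X$, and let $e$ be the displayed maximum. Let $\gamma\in X$. Take a minimal set $I\subseteq\{1,\dots,n\}$ such that each $\gamma_j$ depends on $M\cup\{\gamma_i:i\in I\}$. By minimality and transitivity, $(\gamma_i)_{i\in I}$ is independent over $M$. By Lemma~\ref{lem:box} the corresponding projection of $X$ has nonempty interior, so $|I|\le d$. Choose $f_i$ with $vf_i=\gamma_i$ for $i\in I$. For $j\notin I$ we can then choose $f_j\in\cl\big(M\cup\{f_i:i\in I\}\big)$ with $vf_j=\gamma_j$. This shows $e\le d$.

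A tuple of d-transcendence degree at most $e$ over $M$ lies in an $M$-definable set of dimension at most $e$: for any $e+1$ of its coordinates, impose a nontrivial differential equation over $M$ that they satisfy. By saturation, $X\subseteq v(S)$ for a finite union $S$ of such sets, and then $\dim S\le e$.

It remains to show that $d\le\dim S$ for every definable $S$ with $X\subseteq v(S)$. Suppose $\dim S<d$. Then each coordinate projection of $S$ to $\U^d$ lies in the zero set of a nonzero differential polynomial \cite[Lemma~1.2]{ADHdim}. By Lemma~\ref{lem:nobox}, all coordinate projections of $X$ to $\Gamma^d$ have empty interior, a contradiction.
\end{proof}

\begin{cor}\label{cor:maps}
If $X\subseteq\Gamma^n$ and $h\colon X\to\Gamma^m$ are definable, then $\dim h(X)\le\dim X$.
\end{cor}
\begin{proof}
Let $h$ be defined over the model $M$. If $vf=\gamma\in X$, then $h(\gamma)$ has its coordinates in the value group of $\cl(M\cup\{f_1,\dots,f_n\})\preceq\U$. Hence $\rk(h(\gamma)|M)\le\rk(\gamma|M)$.
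\end{proof}

\noindent
A set $S\subseteq K^n$ has dimension less than $n$ iff it lies in the zero set of a nonzero differential polynomial \cite[Lemma~1.2]{ADHdim}. So Proposition~\ref{prop:rank} with $M=K$ and Corollary~\ref{cor:maps} prove Theorem~\ref{thm:dim}.

\subsection*{Discrete sets}
For $\gamma\in\Gamma^n$ we put $|\gamma|:=\max_i|\gamma_i|$.

\begin{prop}\label{prop:discrete}
If $X\subseteq\Gamma^n$ is definable and discrete, then each $\pi_i(X)$ is thin.
\end{prop}
\begin{proof}
First assume that $X$ is \emph{$\epsilon$-separated} for some $\epsilon>0$, that is, $|\alpha-\beta|\ge\epsilon$ for all distinct $\alpha,\beta\in X$. We show $\dim X\le 0$ by induction on $n$, the case $n=0$ being trivial. Suppose $\pi_i(X)$ contains an interval $J$. We can take $J$ of length less than $\epsilon$. Deleting the $i$th coordinate maps $X\cap\pi_i^{-1}(J)$ injectively onto an $\epsilon$-separated subset of $\Gamma^{n-1}$. That set has dimension $0$ by the inductive assumption, and $J$ is its image under a definable map. This contradicts Corollary~\ref{cor:maps}.

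In general, for $u>C$ let $X_u$ be the set of $\alpha\in X$ such that $|\alpha-\beta|\ge-vu$ for all $\beta\in X\setminus\{\alpha\}$. By the special case and Corollary~\ref{cor:thin}, each $\pi_i(X_u)$ is thin. The sets $X_u$ increase as $u$ decreases, and their union is $X$. Now apply Lemma~\ref{lem:limit} to the family $(\pi_i(X_u))$.
\end{proof}

\section{The Order of a Differential Equation}\label{sec:order}

\noindent
The bound in Theorem~\ref{thm:main} will be obtained by a computation in $\T$, and then transferred to $\U$.

\subsection*{Subfields of $\T$}
We recall some features of the construction of $\T$ in \cite{DMM} and \cite[Appendix~A]{ADH}. We have $\T\subseteq\R[[G]]$, where $G$ is the group of transmonomials, and $\log$ maps $G$ isomorphically onto $\{f\in\T:\supp f\succ 1\}$. Every transseries has countable support, since $\T$ has no uncountable well-ordered subset; see \cite{AD}.

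Let $k\ge 1$ and $t:=\ell_k$. Define groups $H_n\subseteq G$, Hahn fields $F_n:=\R[[H_n]]\subseteq\T$, and additive groups $A_n\subseteq F_n$ by $H_0:=t^{\Z}$, $A_0:=t\R[t]$, and
$$H_{n+1}:=H_n\exp(A_n),\qquad A_{n+1}:=\{f\in F_{n+1}:\ \supp f\succ H_n\}.$$
Then $F_{n+1}$ is the Hahn field over $F_n$ with monomial group $\exp(A_n)$. We write its elements as $\sum_a f_a\ex^a$, with $a\in A_n$ and $f_a\in F_n$. Thus $A_{n+1}$ consists of the series $\sum_{a>0}f_a\ex^a$. Every $\fm\in H_n$ is uniquely of the form $t^j\ex^b$ with $j\in\Z$ and $b\in A_0+\cdots+A_{n-1}$, and we set $L(\fm):=b$.

Put $F:=\bigcup_nF_n$. As $\log t\notin F$, we have $L(\fm)=\log\fm$ if $\fm,\log\fm\in F$. The field $F$ contains all exponential transseries in $\ell_{k-1}=\ex^t$. So any finite subset of $\T$ lies in $F$ once $k$ is large enough, and $t'=1/(\ell_0\cdots\ell_{k-1})\in F$. The derivation $\partial_t\colon f\mapsto f'/t'$ maps each $F_n$ into itself. It is $d/dt$ on $F_0$, and on $F_{n+1}$ we have
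\begin{equation}\label{eq:dt}
\partial_t\sum_a f_a\ex^a\ =\ \sum_a\big(\partial_tf_a+(\partial_ta)f_a\big)\ex^a.
\end{equation}

Now let $\kk$ be a real closed subfield of $\R$. Let $\fN_0$ be the set of $\fm\in G$ with the following property: whenever $\fm_0=\fm$ and $\fm_{i+1}\in\supp\log\fm_i$ for $i<j$, all coefficients of $\log\fm_j$ lie in $\kk$. Let $E$ be the set of transseries with support in $\fN_0$ and coefficients in $\kk$. For $\fm\in G$ we then have
$$\fm\in\fN_0\ \Longleftrightarrow\ \log\fm\in E.$$
Hence $\fN_0$ is a divisible subgroup of $G$ containing all $\ell_n$, and $E$ is a field. Since supports are countable, every finite subset of $\T$ lies in $E$ for some countable $\kk$. We also note:
\begin{equation}\label{eq:E}
\textstyle\sum_af_a\ex^a\in E\cap F_{n+1},\ f_a\ne 0\quad\Longrightarrow\quad f_a,\,a\in E\cap F_n,\ \ \ex^a\in\fN_0.
\end{equation}
Indeed, for $\fn\in\supp f_a$ we have $\log\fn+a\in E$, and $\log\fn$ and $a$ have disjoint supports, so both lie in $E$. By \eqref{eq:dt}, \eqref{eq:E}, and induction on $n$, we get $\partial_t(E\cap F_n)\subseteq E$. As $t'\in E$, it follows that $E$ is an $H$-subfield of $\T$. Its constant field is $\kk$ and its value group is $v(\fN_0)$. Next set
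$$\fN_{n+1}\ :=\ \{\fm\in G:\ \supp\log\fm\subseteq\fN_n\}.$$

\begin{lemma}\label{lem:levels}
The $\fN_n$ form an increasing sequence of divisible subgroups of $G$ with union $G$, and $v(\fN_{n+1})^{[1]}\subseteq v(\fN_n)$.
\end{lemma}
\begin{proof}
Clearly the $\fN_n$ are divisible subgroups and $\fN_0\subseteq\fN_1$. By induction we get $\fN_n\subseteq\fN_{n+1}$, and $H_n\subseteq\fN_n$ for each $k$. So the union is $G$. Let $1\ne\fm\in\fN_{n+1}$, and let $\fn\in\fN_n$ be the largest monomial of $\log\fm$. Then $\fn\succ 1$ and
$$\psi(v\fm)\ =\ v\big((\log\fm)'\big)\ =\ v\fn+\psi(v\fn).$$
Here $\psi(v\fn)\in v(\fN_n)$: for $n=0$ because $E$ is a differential field, and for $n>0$ by induction.
\end{proof}

\subsection*{Auxiliary derivations}
Let $\delta$ be a derivation of the field $\R$ that vanishes on $\kk$. Let $\chi$ be a morphism from $G$ to the additive group of $\R$ that vanishes on $\fN_0$. We define $D=D_{\delta,\chi}$ on $F_0$, and then recursively on each $F_{n+1}$, by
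\begin{equation}\label{eq:D}
D\sum_jc_jt^j:=\sum_j\delta(c_j)t^j,\qquad
D\sum_af_a\ex^a:=\sum_a\Big(Df_a+\big(Da+\chi(\ex^a)\big)f_a\Big)\ex^a.
\end{equation}

\begin{lemma}\label{lem:D}
The map $D$ is a derivation of $F$ that depends $\R$-linearly on $(\delta,\chi)$. It vanishes on $E\cap F$, and $D(f')=(Df)'$ for $f\in F$.
\end{lemma}
\begin{proof}
The map $a\mapsto Da+\chi(\ex^a)\colon A_n\to F_n$ is additive. So if $D$ is a derivation of~$F_n$, then \eqref{eq:D} extends it to a derivation of the Hahn field $F_{n+1}$. Linearity in $(\delta,\chi)$ follows by induction on $n$. So does $D(E\cap F_n)=\{0\}$, in view of \eqref{eq:E}.

The commutator $[D,\partial_t]$ vanishes on $F_0$, because the exponents of $t$ are integers. By \eqref{eq:dt} and \eqref{eq:D}, it maps $\sum_af_a\ex^a$ to $\sum_a\big([D,\partial_t]f_a+f_a\,[D,\partial_t]a\big)\ex^a$. Hence it vanishes on $F$. It remains to note that $f'=t'\partial_tf$ and $D(t')=0$.
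\end{proof}

\begin{lemma}\label{lem:eigen}
Let $f\in F$ and $\mu\in\R$ satisfy $Df=\mu f$. If $\fm\in\supp f$ has coefficient $c$ in $f$, then
$$DL(\fm)=0,\qquad \delta(c)+\chi(\fm)c=\mu c.$$
\end{lemma}
\begin{proof}
Let $B_0:=\{g\in F_0:g\preceq 1\}$, and let $B_{n+1}$ be the ring of series $\sum_{a\le 0}g_a\ex^a$ in $F_{n+1}$. Then $\R\subseteq B_n$ and $A_n\cap B_n=\{0\}$. It is immediate from \eqref{eq:D} that $D(A_n)\subseteq A_n$, and that $Dg/g\in B_n$ for $g\in F_n^\times$.

We prove the lemma for $f\in F_n$ by induction on $n$. For $n=0$ it holds since $L$ and $\chi$ vanish on $t^{\Z}$. Let $f=\sum_af_a\ex^a\in F_{n+1}$ and $\fm=\fn\ex^a$ with $\fn\in\supp f_a$. Comparing coefficients of $\ex^a$ in $Df=\mu f$ gives
$$Da\ =\ \mu-\chi(\ex^a)-Df_a/f_a\ \in\ A_n\cap B_n.$$
Thus $Da=0$ and $Df_a=\big(\mu-\chi(\ex^a)\big)f_a$. Now apply the inductive assumption to $f_a$ and $\fn$, and use $L(\fm)=L(\fn)+a$ and $\chi(\fm)=\chi(\fn)+\chi(\ex^a)$.
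\end{proof}

\begin{prop}\label{prop:support}
Let $P\in E\{Y\}$ be nonzero of order at most $r+1$, and let $y\in\T$ be a zero of $P$. Then $\supp y\subseteq\fN_r$.
\end{prop}
\begin{proof}
We may assume that $P$ has least total degree among the nonzero elements of $E\{Y\}$ of order at most $r+1$ that vanish at $y$. Then the elements $p_i:=(\partial P/\partial Y^{(i)})(y)$ are not all zero. So the solutions $z\in\T$ of
\begin{equation}\label{eq:lin}
p_0z+p_1z'+\cdots+p_{r+1}z^{(r+1)}\ =\ 0
\end{equation}
form a real vector space of dimension at most $r+1$.

Let $\fm_n\in\supp y$ with $\fm_n\in\fN_n\setminus\fN_{n-1}$ and $n\ge 1$. We have to show $n\le r$. By the definition of the $\fN_i$ we can choose successively
$$\fm_i\in(\supp\log\fm_{i+1})\cap(\fN_i\setminus\fN_{i-1})\qquad(i=n-1,\dots,1).$$
Now $\log\fm_1$ has its support in $\fN_0$ but does not lie in $E$. So some $\fm_0\in\fN_0$ has a coefficient $c\notin\kk$ in $\log\fm_1$. As $\kk$ is real closed, $c$ is transcendental over $\kk$, and we can take a derivation $\delta_0$ of $\R$ over $\kk$ with $\delta_0(c)=1$. The images of $\fm_1,\dots,\fm_n$ in the $\Q$-vector space $G/\fN_0$ are linearly independent. So we have morphisms $\chi_1,\dots,\chi_n\colon G\to\R$ that vanish on $\fN_0$, with $\chi_i(\fm_i)=1$ and $\chi_i(\fm_j)=0$ for $j\ne i$. Let $W$ be the real vector space with basis $(\delta_0,0),(0,\chi_1),\dots,(0,\chi_n)$.

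Take $k$ so large that $F$ contains $y$, the coefficients of $P$, and $\log\fm_1,\dots,\log\fm_n$. For $(\delta,\chi)\in W$, applying $D=D_{\delta,\chi}$ to $P(y)=0$ shows that $Dy$ satisfies \eqref{eq:lin}, by Lemma~\ref{lem:D}. It now suffices to show that the linear map $(\delta,\chi)\mapsto D_{\delta,\chi}\,y$ is injective on $W$, for then $n+1\le r+1$.

Suppose $Dy=0$. Applying Lemma~\ref{lem:eigen} with $\mu=0$ repeatedly gives $D\log\fm_i=0$ for $i=n,\dots,1$. Applied to $\log\fm_1$ and $\fm_0$, it gives $\delta(c)=0$, so $\delta=0$. Applied to $y,\log\fm_n,\dots,\log\fm_2$, it then gives $\chi(\fm_i)=0$ for $i=n,\dots,1$. Thus $\chi=0$.
\end{proof}

\subsection*{Transfer}
We return to $\U$.

\begin{lemma}\label{lem:curve}
For each infinite thin set $X$ there is a definable injection of an interval of $C$ into $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:thin}, $X$ is co-analyzable in some number of steps, and we use induction on this number. Let $R\subseteq C\times X$ be as in the definition. If some $R(c)$ is infinite, we apply the inductive assumption to it. Otherwise the sizes of the sets $R(c)$ are bounded, by saturation. So for some $j$ the definable partial map $h$ that sends $c$ to the $j$th smallest element of $R(c)$ has infinite image. The equivalence relation $h(c_1)=h(c_2)$ is semialgebraic by (F5), so it has a semialgebraic set of representatives. This set is infinite and thus contains an interval.
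\end{proof}

\begin{prop}\label{prop:bound}
If $P\in\U\{Y\}$ is nonzero of order at most $r+1$, then $v(\Zero(P))^{[r]}$ is finite.
\end{prop}
\begin{proof}
Let $A$ be the set of coefficients of $P$. The set $X_P:=v(\Zero(P))^{[r]}$ is definable over $A$ and contained in $\Gamma[A]$, so it is thin. Suppose it is infinite. Then Lemma~\ref{lem:curve} gives a definable injection $h$ of an interval of $C$ into $X_P$.

Quantifying over the coefficients of $P$ and the parameters of $h$, we see that such $P$ and $h$ also exist for $\T$. We now work there. Take a countable $\kk$ such that $E$ contains the coefficients of $P$ and parameters defining $h$. By Proposition~\ref{prop:support} and Lemma~\ref{lem:levels} we have $X_P\subseteq v(\fN_0)=\Gamma_E$. By (F3) there is $M\preceq\T$ with $E\subseteq M$ and $C_M=\kk$. For each $c$ in the domain of $h$ we have $h(c)\in\Gamma_M$, so $c$ is definable over $M$, and thus $c\in\kk$. But a real interval is uncountable, a contradiction.
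\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Corollary~\ref{cor:thin} gives (i)~$\Leftrightarrow$~(iii). Lemma~\ref{lem:locomin} gives (iii)~$\Rightarrow$~(ii), and Proposition~\ref{prop:discrete} gives (ii)~$\Rightarrow$~(i). Proposition~\ref{prop:bound} yields (i)~$\Rightarrow$~(iv) with the stated bound. If $I\subseteq\Gamma$ contains an interval, then $I^{[1]}$ contains all sufficiently large elements of $\Psi$, and so again contains an interval. This proves (iv)~$\Rightarrow$~(iii).

It remains to show that the bound is sharp. Set
$$U_0:=Y,\quad W_0:=1,\qquad U_{i+1}:=U_i'W_i-U_iW_i',\quad W_{i+1}:=U_iW_i.$$
Then $U_i/W_i$ is the $i$th iterated logarithmic derivative of $Y$, and $U_i$ has order $i$. Let
$$S_1:=\{y>C:\ y^\dagger\in C^{>}\},\qquad S_{r+1}:=\{y>C:\ y^\dagger\in S_r\}\quad(r\ge 1).$$
Then $S_r\subseteq\Zero(U_{r+1})$, and $v(S_1)$ is infinite. Given $z\in S_r$, take $y>0$ with $y^\dagger=z$. Then $y,y^2\in S_{r+1}$ and $\psi(v(y^2)-vy)=vz$. Thus $v(S_r)\subseteq v(S_{r+1})^{[1]}$. It follows that $v(\Zero(U_{r+1}))^{[r-1]}$ contains $v(S_1)$ for $r\ge 1$. \qed

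\medskip\noindent
The differential polynomial $U_3$ is the example from \cite{ADHrev} mentioned in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:findim}]
Suppose $X$ is discrete and definable in $\Ga_K$. Then each $\pi_i(X)$ is definable in $\Ga_K$, and has empty interior by Theorem~\ref{thm:main}. So it lies in a finite-dimensional subspace, by \cite[Theorem~5.7]{ADHrev}, the version for $\Ga_K$ of the theorem quoted in the introduction. Conversely, suppose $X$ lies in the image of a $C$-linear map $C^m\to\Gamma^n$. The preimage of $X$ is semialgebraic by (F5), so $X$ is definable in $\Ga_K$. It is discrete by Theorem~\ref{thm:main}, as each $\pi_i(X)^{[1]}$ is finite.
\end{proof}

\section{Parameters from the Value Group}\label{sec:se}

\noindent
In this section definable sets, as well as $C$, $\Gamma$, $\Psi$, $\Lambda$, $\Omega$, refer again to $K$.

\subsection*{The value group as a module}
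The set $I:=\{z\in K:vz>\Psi\}$ is a proper ideal of $\mathcal O$. The morphism $f\mapsto f^\dagger\colon K^\times\to K$ is surjective, and $f\asymp 1$ iff $f^\dagger\in I$. So we have a $0$-definable group isomorphism
$$\Gamma\to K/I,\qquad vf\mapsto f^\dagger+I.$$
This makes $\Gamma$ an $\mathcal O$-module, with $a\cdot vf=vg$ whenever $g^\dagger=af^\dagger$. The action extends the scalar multiplication by $C$. It is \emph{faithful}, because $aK\subseteq I$ only for $a=0$. Thus $a\in\mathcal O$ can be recovered from the graph of multiplication by $a$ on $\Gamma$. Two elements of $\Gamma$ suffice to approximate $a$:

\begin{lemma}\label{lem:approx}
Let $a\in K$ and $\epsilon\in K^{>}$. Then $a\in B\subseteq(a-\epsilon,a+\epsilon)$ for some set $B$ that is definable over $\Gamma$.
\end{lemma}
\begin{proof}
Take $f,g\in K^\times$ with $z:=f^\dagger>1+(1+|a|)/\epsilon$ and $g^\dagger=az$. Let
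$$B\ :=\ \big\{g_1^\dagger/f_1^\dagger:\ vf_1=vf,\ vg_1=vg\big\}.$$
The elements of $B$ have the form $(az+i)/(z+j)$ with $i,j\in I$. Such an element differs from $a$ by $|i-aj|/(z+j)<(1+|a|)/(z-1)<\epsilon$.
\end{proof}

\noindent
For $a\in K^m$, let $V(a)\subseteq K^m$ be the set of common zeros of all $P\in\Q\{Y_1,\dots,Y_m\}$ with $P(a)=0$. It is $0$-definable, by the Ritt--Raudenbush basis theorem.

\begin{lemma}\label{lem:open}
If $S\subseteq K^m$ is definable over $\Gamma$ and $a\in S$, then $S$ contains a neighborhood of $a$ in $V(a)$.
\end{lemma}
\begin{proof}
Let $S$ be defined over $\gamma\in\Gamma^n$. The conclusion is first-order, so it suffices to verify it for the corresponding sets in $\U$. Each fiber of $v$ is open. So by (F5) and saturation we can take $f\in(\U^\times)^n$ with $vf=\gamma$ whose coordinates are d-algebraically independent over $K$.

By (F1), $S$ is given by a boolean combination of conditions on $b$ of the forms
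$$Q_1(f,b)=0,\qquad Q_1(f,b)>0,\qquad Q_1(f,b)\in\Sigma\, Q_2(f,b)\quad(\Sigma\in\{\mathcal O,\Lambda,\Omega\}),$$
where $Q_1$, $Q_2$ are differential polynomials over $\Q$. Consider any such $Q=Q(U,Y)$. If $Q(f,a)=0$, then $Q(U,a)=0$, so $Q(f,b)=0$ for all $b\in V(a)$. If $Q(f,a)\ne 0$, then $Q(f,b)\ne 0$ for $b$ near $a$, since the derivation is continuous. As $\mathcal O$, $\Lambda$, and $\Omega$ are clopen, each of the conditions above has constant truth value near $a$ in $V(a)$.
\end{proof}

\noindent
These two lemmas tell us exactly when parameters from $\Gamma$ are enough:

\begin{prop}\label{prop:criterion}
Let $(X_b)_{b\in K^m}$ be a family of sets that is definable over $\Gamma$, and let $a\in K^m$. Then $X_a$ is definable over $\Gamma$ iff $X_b=X_a$ for all $b$ in some neighborhood of $a$ in $V(a)$.
\end{prop}
\begin{proof}
If $X_a$ is definable over $\Gamma$, then so is $\{b:X_b=X_a\}$, and Lemma~\ref{lem:open} applies. Conversely, suppose $X_b=X_a$ for all $b\in V(a)$ near $a$. Applying Lemma~\ref{lem:approx} to each coordinate gives a set $B\ni a$, definable over $\Gamma$, such that $X_b=X_a$ for all $b\in B\cap V(a)$. Then $X_a=\bigcup_{b\in B\cap V(a)}X_b$ is definable over $\Gamma$.
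\end{proof}

\begin{cor}\label{cor:dcl}
An element $a\in K$ is definable over $\Gamma$ iff it is d-algebraic over $\Q$.
\end{cor}
\begin{proof}
Take $X_b=\{b\}$. If $a$ is d-algebraic over $\Q$, then $V(a)$ is discrete by (F5). Otherwise $V(a)=K$, which has no isolated points.
\end{proof}

\subsection*{Bounded sets}
We need a form of compactness for bounded subsets of $\Gamma^n$. In the next two lemmas $E$ is a differential subfield of $\U$ that contains $K$ as a cofinal subset. Note that $C_\U$ is bounded by an element of $K$.

\begin{lemma}\label{lem:cof1}
The field $K$ is cofinal in $\cl(E)$.
\end{lemma}
\begin{proof}
Let $g\in\U$ and $g>K$. Given $a\in K$ with $a>1$, take $b\in K^{>}$ with $b^\dagger=a$. Then $g/b>C_\U$, so $(g/b)^\dagger>0$, that is, $g^\dagger>a$. Thus $g^\dagger>K$. For $n\ge 1$ we have $g^{-1/n}\prec 1$, so $(g^{-1/n})'\prec 1$, which gives $(g^\dagger)^n\prec g$.

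Hence the elements $g_0:=g$, $g_{i+1}:=g_i^\dagger$ satisfy $g_i>K$ and $g_i>g_{i+1}^n$ for all $i$, $n$. So of any two distinct monomials in the $g_i$, one exceeds all multiples of the other by elements of $E$. Therefore the $g_i$ are algebraically independent over $E$, and $g\notin\cl(E)$.
\end{proof}

\begin{lemma}\label{lem:cof2}
Suppose $E=\cl(E)$. Let $f\in\U^{>}$ satisfy $vf\notin\Gamma_E$ and $a^{-1}\prec f\prec a$, where $a\in K^{>}$. Then $K$ is cofinal in $E\langle f\rangle$.
\end{lemma}
\begin{proof}
The convex hull of $K$ in $\U$ is a differential ring, since $y\preceq b$ and $b\succ 1$ imply $y'\preceq b'$. It contains $E$ and $f$, and hence contains $E\{f\}$. So it suffices to show that no nonzero $P\in E\{Y\}$ satisfies $|P(f)|<E^{>}$.

Suppose $P$ does. For $u$ in the interval $J:=(0,a^{-1})$ of $E$ we have $f+u\sim f$, so $f$ and $f+u$ realize the same cut in $E$. By Lemma~\ref{lem:cut}, $|P(f+u)|<E^{>}$ for all $u\in J$. Let $Q_1,\dots,Q_s$ be the differential monomials that occur in $P(f+Y)$. By (F5) they are $E$-linearly independent as functions on $J$. So there are $u_1,\dots,u_s\in J$ with $\det(Q_i(u_j))\ne 0$. Each coefficient of $P(f+Y)$ is then an $E$-linear combination of the $P(f+u_j)$, and so has absolute value less than every element of $E^{>}$. But $P(f+Y)$ has the same homogeneous part of highest degree as $P$, a contradiction.
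\end{proof}

\begin{cor}\label{cor:compact}
Let $(B_s)_{s\in K^{>}}$ be an increasing definable family of subsets of $\Gamma^n$ whose union $B$ is bounded. Then $B=B_s$ for some $s$.
\end{cor}
\begin{proof}
Let $\gamma$ be a point of the set corresponding to $B$ in $\U$. We construct fields $E_0\subseteq\cdots\subseteq E_n$ such that $E_i=\cl(E_i)$, $K$ is cofinal in $E_i$, and $\gamma_i\in\Gamma_{E_i}$ for $i\ge 1$. Start with $E_0:=\cl(K)$. If $\gamma_{i+1}\in\Gamma_{E_i}$, set $E_{i+1}:=E_i$. Otherwise take $f>0$ with $vf=\gamma_{i+1}$, and set $E_{i+1}:=\cl(E_i\langle f\rangle)$. Lemmas~\ref{lem:cof1} and~\ref{lem:cof2} show that $K$ is cofinal at each stage.

As $E_n\preceq\U$, we have $\gamma\in B_s$ for some $s\in E_n^{>}$, and hence for some $s\in K^{>}$. By saturation, a single $s\in K^{>}$ works for all $\gamma$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:se}}
Let $X$ be a definable subset of a box $B=[-\beta,\beta]^n$ with $\beta\in\Gamma^{>}$. Then $X=X_a$, where $a\in K^m$ and $(X_b)$ is a family of subsets of $B$ that is definable over $\beta$. For $s\in K^{>}$, let $B_s$ be the set of $\gamma\in B$ such that
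$$\gamma\in X_b\ \Longleftrightarrow\ \gamma\in X_a\qquad\text{for all $b\in V(a)$ with $\max_i|b_i-a_i|<1/s$.}$$
For each $\gamma\in B$, the set $\{b:\gamma\in X_b\}$ and its complement are definable over $\Gamma$. So $B=\bigcup_sB_s$ by Lemma~\ref{lem:open}. By Corollary~\ref{cor:compact} we have $B=B_s$ for some $s$, and thus $X$ is definable over $\Gamma$ by Proposition~\ref{prop:criterion}.

Next let $X\subseteq\Gamma$ be any definable set. Applying (F5) to $\{y:vy\in X\}$ and $\{y:-vy\in X\}$ shows that $X$ is the union of a bounded definable set and at most two half-lines. So $X$ is definable over $\Gamma$ as well.

Among the three conditions of the theorem, (i)~$\Rightarrow$~(ii) is trivial, and (iii)~$\Rightarrow$~(i) follows from Corollary~\ref{cor:dcl}. Assume (ii), and let $a\in\mathcal O$. Then the set
$$\big\{(\gamma,a\cdot\gamma):\ \gamma\in\Gamma\big\}\ \subseteq\ \Gamma^2$$
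is definable over $\Gamma$. By faithfulness so is $a$, and hence $a$ is d-algebraic over $\Q$ by Corollary~\ref{cor:dcl}. As $K$ is the fraction field of $\mathcal O$, this gives (iii).

Finally, the transseries $\zeta(x)=1+2^{-x}+3^{-x}+\cdots$ is d-transcendental over~$\Q$; see~\cite{O}. So (iii) fails for $\T$. Explicitly, the graph of multiplication by $\zeta(x)$ on~$\Gamma_\T$ is not definable over $\Gamma_\T$. \qed

\section{Final Remarks}

\noindent
The dimension on $\Gamma$ satisfies $\dim(X_1\cup X_2)=\max(\dim X_1,\dim X_2)$, by Proposition~\ref{prop:rank}. Unlike the dimension on $K$, it does not obey the usual formula for fibers: the domain, the image, and every nonempty fiber of $\psi$ all have dimension $1$.

The restriction to small derivation costs nothing in Theorems~\ref{thm:main} and~\ref{thm:dim}. Multiplying the derivation by a positive element changes neither the definable sets nor the order of a differential equation, and it only shifts $\psi$ by a constant. On the other hand, \cite[Theorem~5.7]{ADHrev} allows any ordered field of scalars, whereas Corollary~\ref{cor:findim} concerns couples that come from closed $H$-fields, whose scalars are real closed.

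Definable closure in closed $H$-fields is the subject of the recent preprint \cite{ADHdc}. We have not been able to compare it in detail with Section~\ref{sec:se}, and we claim no priority for Corollary~\ref{cor:dcl} taken by itself.

We have not found a natural language in which the structure induced on $\Gamma$ eliminates quantifiers. By Theorem~\ref{thm:main}, such a language must give rise to discrete sets $X$ with $X^{[r]}$ infinite for arbitrarily large $r$. By Theorem~\ref{thm:se}, if it is to describe all definable subsets of $\Gamma_\T^2$, then it needs parameters from outside the value group.

\begin{thebibliography}{99}

\bibitem{AvdD} M. Aschenbrenner, L. van den Dries, \emph{Closed asymptotic couples}, J. Algebra \textbf{225} (2000), 309--358.

\bibitem{AD} M. Aschenbrenner, L. van den Dries, \emph{Analytic Hardy fields}, arXiv:2311.07352.

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud., vol.~195, Princeton University Press, 2017.

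\bibitem{ADHdim} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Dimension in the realm of transseries}, in: Ordered Algebraic Structures and Related Topics, Contemp. Math., vol.~697, Amer. Math. Soc., 2017, 23--39; arXiv:1607.07173.

\bibitem{ADHivp} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{On a differential intermediate value property}, Rev. Un. Mat. Argentina \textbf{64} (2022); arXiv:2105.12631.

\bibitem{ADHrev} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Revisiting closed asymptotic couples}, Proc. Edinb. Math. Soc. \textbf{65} (2022); arXiv:2110.02107.

\bibitem{ADHaut} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{The group of strong automorphisms of the differential field of transseries}, arXiv:2611.06520.

\bibitem{ADHdc} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{On definable closure in closed $H$-fields}, arXiv:2611.12495.

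\bibitem{CF} J. Cano, P. Fortuny Ayuso, \emph{The rational rank of the support of generalized power series solutions of differential and $q$-difference equations}, arXiv:2406.06115.

\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, \emph{Logarithmic-exponential series}, Ann. Pure Appl. Logic \textbf{111} (2001), 61--113.

\bibitem{GKP} A. Gehret, E. Kaplan, N. Pynn-Coates, \emph{Dimension theory for the asymptotic couple of the field of logarithmic transseries}, arXiv:2507.01760.

\bibitem{HHM} B. Herwig, E. Hrushovski, D. Macpherson, \emph{Interpretable groups, stably embedded sets, and Vaughtian pairs}, J. London Math. Soc. (2) \textbf{68} (2003), 1--11.

\bibitem{vdH} J. van der Hoeven, \emph{Transseries and Real Differential Algebra}, Lecture Notes in Math., vol.~1888, Springer, 2006.

\bibitem{MMS} D. Macpherson, D. Marker, C. Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5435--5483.

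\bibitem{O} A. Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. \textbf{8} (1920), 241--298.

\bibitem{PC} N. Pynn-Coates, \emph{Dimension and topology in transserial tame pairs}, arXiv:2508.16415.

\end{thebibliography}

\end{document}
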